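\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HFm}{\mathit{HF}^-}
\newcommand{\G}{\Theta^{\tau}_{\Z}}
\newcommand{\spinc}{\mathrm{spin}^c}
\newcommand{\Tors}{\mathrm{Tors}}

\title{Corks, Caps, and $U$-Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Hedden, and Mallick proved that the boundaries of Stein corks span a $\Z^\infty$-subgroup of the homology bordism group of involutions. We give a short proof of this theorem which requires no involutive Floer homology, local equivalence, or connected sum formula. Given a hypothetical relation, we cap off all but one boundary component of the corresponding bordism and then twist the corks one at a time. Each twist alters a single Heegaard Floer class by $U$-torsion of bounded order. The only Floer group we compute is that of $(-1)$-surgery on a torus knot.
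\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $Y$ be an oriented integer homology sphere bounding a compact contractible 4-manifold $C$, and let $\tau$ be an orientation-preserving involution of $Y$. Freedman's work \cite{Freedman} provides a homeomorphism of $C$ extending $\tau$, but Akbulut \cite{Akbulut} discovered that there need not be such a diffeomorphism. One then calls $(C,\tau)$ a \textit{cork}. Corks account for all exotic pairs of closed, simply-connected 4-manifolds \cite{Matveyev, CFHS}. Lin, Ruberman, and Saveliev \cite{LRS} showed that Akbulut's involution extends smoothly over no homology ball at all; corks with this property are called \textit{strong}.

To measure the supply of strong corks, Dai, Hedden, and Mallick \cite{DHM} assembled the pairs $(Y,\tau)$ into a group $\G$, which comes with a forgetful homomorphism $F$ to the homology cobordism group $\Theta^3_\Z$ (see Section~\ref{sec:2}). The purpose of this note is to give a short proof of their main theorem about this group:

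\begin{theorem}[{\cite[Theorem 1.3]{DHM}}]\label{thm:main}
There is a sequence of homology spheres with involution, each bounding a contractible Stein manifold, whose classes span a $\Z^\infty$-subgroup of the kernel of
\[
F : \G \rightarrow \Theta^3_\Z.
\]
\end{theorem}

\noindent
The original proof constructs two homomorphisms from $\G$ to the local equivalence group of involutive Heegaard Floer theory \cite{HM, HMZ}. Showing that these are well-defined takes an analysis of ribbon graphs in cobordisms with disconnected ends. Bounding them on examples uses \cite{AKS} and the mapping class groups of Brieskorn spheres. Independence is then extracted from connected Floer homology \cite{HHL} and the classification of almost local equivalence classes \cite{DHST}. We neither use nor reconstruct any of this. From Floer theory we need only the ordinary cobordism maps between connected 3-manifolds and the surgery formula for a torus knot.

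For a homology sphere $M$, let $r(M)$ be the least $r \geq 0$ such that $U^r$ annihilates the $U$-torsion submodule of $\HFm(M)$. In Section~\ref{sec:4} we describe pairs $(Y_n,\tau)$, $n \geq 1$, for which $Y_n$ bounds a contractible Stein manifold. Theorem~\ref{thm:main} will follow at once from:

\begin{theorem}\label{thm:bound}
Let $M_1,\dots,M_l$ be homology spheres which bound homology balls, where $l \geq 0$. Let $W$ be a connected cobordism from $M_1 \sqcup \dots \sqcup M_l$ to the disjoint union of $k \geq 1$ copies of $Y_n$, with $H_2(W;\Z/2\Z) = 0$. Suppose that $W$ admits a diffeomorphism which preserves each boundary component and restricts to $\tau$ on each copy of $Y_n$. Then $r(M_j) \geq n$ for some $j$.
\end{theorem}

\noindent
In particular, $l = 0$ is impossible, so each $(Y_n,\tau)$ is strong. The point is that the bound is independent of $k$ and $l$. To obtain it, we attach an equivariant cobordism to one copy of $Y_n$, cap off the other copies equivariantly, and fill in the $M_j$ with homology balls. The result is a negative-definite manifold bounded by $(-1)$-surgery on $T_{2,4n+1}$. Applying $\tau$ changes its relative invariant by a class which survives multiplication by $U^{n-1}$. On the other hand, the same change can be made by re-gluing the homology balls one at a time, and the contribution of the $j$-th ball is killed by $U^{r(M_j)}$.

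Several ingredients come from earlier work. The principle that a fixed cork twist becomes invisible after multiplying by a large power of $U$ goes back to Morgan and Szab\'o \cite{MS}, and was given a Floer-theoretic form by Ladu \cite{Ladu}. As in \cite{DHM}, our examples are modeled on the Stein corks of Akbulut and Yasui \cite{AY}; for the two-bridge viewpoint on these links, see \cite{Yamada, PX}. The ideas of passing to a torus knot surgery by an equivariant negative-definite cobordism, of untwisting that knot by $(-1)$-framed handles, and of selecting a subsequence by torsion order are all taken from \cite[Section 7.4]{DHM}. We prove everything we need about the examples directly, replacing the Kirby calculus of \cite{DHM} with a band move. What is new here is the capping argument, which takes the place of the homomorphisms and their algebra.

There are also gauge-theoretic approaches to strong corks. Konno, Mallick, and Taniguchi \cite{KMT} detect individual strong corks by means of families Seiberg--Witten theory. Alfieri, Dai, Mallick, and Taniguchi \cite{ADMT} obtain linearly independent families by developing an involutive version of filtered instanton homology, and Mukohara \cite{Mukohara} applies their invariant to further examples.

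Throughout, manifolds are smooth, compact, and oriented, and diffeomorphisms preserve orientation. Floer homology has coefficients in $\ff = \Z/2\Z$, and is graded so that the generator $1$ of $\HFm(S^3) = \ff[U]$ has degree zero. Singular homology is integral unless otherwise indicated.

\subsection{Organization}
Section~\ref{sec:2} recalls the definition of $\G$. In Section~\ref{sec:3} we establish three short lemmas on relative invariants. Section~\ref{sec:4} constructs the corks and their cobordisms, and Section~\ref{sec:5} proves both theorems.

\section{Homology bordism and involutions}\label{sec:2}

We follow \cite[Section 2]{DHM}. Consider pairs $(Y,f)$, where $Y$ is a finite disjoint union of homology spheres and $f$ is a diffeomorphism preserving each component. Two pairs are equivalent if there is a cobordism $W$ between them with $H_2(W) = 0$, together with a diffeomorphism $g$ of $W$ which extends the given maps and acts trivially on $H_1(W,\partial W)$. The equivalence classes form an abelian group under disjoint union, in which zero is the empty manifold and negation is orientation reversal. The subgroup generated by involutions is $\G$. The map $F$ discards $f$ and takes the connected sum of the components of $Y$.

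Note that $W$ may be disconnected and may have $b_1(W) > 0$. Since $\partial W$ consists of homology spheres, we have
\[
H^2(W) \cong H_2(W,\partial W) \cong H_2(W) = 0.
\]
Hence $H_1(W)$ is torsion-free and $H_2(W;\ff) = 0$. We will not need the condition on the action of $g$.

We always arrange that diffeomorphisms are products near the boundary, so that they can be glued. The pieces we attach to $W$ will be of the following kind.

\begin{definition}\label{def:permuting}
A \textit{permuting cobordism} from $(Y,f)$ to $(Y',f')$ is a connected cobordism $E$ with $H_1(E) = 0$, equipped with a diffeomorphism which extends $f$ and $f'$ and permutes a basis $\{e_i\}$ of $H_2(E)$ satisfying $e_i \cdot e_j = -\delta_{ij}$. Here $Y$ is a homology sphere, and $Y'$ is a homology sphere or empty.
\end{definition}

\noindent
Such an $E$ has a unique $\spinc$-structure with $\langle c_1, e_i \rangle = 1$ for all $i$. This structure is preserved by the diffeomorphism and satisfies $c_1^2 = -b_2(E)$. A composition of permuting cobordisms is again permuting.

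\section{Floer-theoretic preliminaries}\label{sec:3}

\subsection{Relative invariants}
If $M$ is a homology sphere, then $\HFm(M)$ is a finitely generated graded $\ff[U]$-module, with $\deg U = -2$, whose quotient by torsion is free of rank one. In particular, $r(M)$ is finite, and two nontorsion elements of the same degree differ by a torsion element.

Let $E$ be a connected cobordism between connected, based 3-manifolds $M$ and $M'$, equipped with a path between the basepoints and a $\spinc$-structure $\s$. Ozsv\'ath and Szab\'o \cite{OSfour} define an $\ff[U]$-linear map
\[
\Phi_{E,\s} : \Lambda^*(H_1(E)/\Tors) \otimes \HFm(M,\s|_M) \rightarrow \HFm(M',\s|_{M'}).
\]
We use the following standard properties. The first two are from \cite[Sections 3 and 4]{OSfour}, with naturality supplied by \cite{JTZ, Zemke}; the third is from \cite[Section 9]{OSabs}.
\begin{enumerate}
\item[(F1)] The maps $\Phi$ are natural under diffeomorphisms of the above data.
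\item[(F2)] If $E$ is the composition of $E_1$ and $E_2$, and $\s$ is determined by its restrictions $\s_1$ and $\s_2$, then $\Phi_{E,\s}((\zeta_1 \wedge \zeta_2) \otimes x) = \Phi_{E_2,\s_2}(\zeta_2 \otimes \Phi_{E_1,\s_1}(\zeta_1 \otimes x))$.
\item[(F3)] If $E$ runs from $S^3$ to a homology sphere and $b_1(E) = b_2^+(E) = 0$, then $\Phi_{E,\s}(1)$ is nontorsion and has degree $(c_1(\s)^2 + b_2(E))/4$.
\end{enumerate}

\begin{definition}
Let $X$ be a connected 4-manifold whose boundary is identified with a based homology sphere $Y$, and let $\s$ be a $\spinc$-structure on $X$. The \textit{relative invariant} of $(X,\s)$ is
\[
\psi(X,\s) = \Phi_{X - B^4,\s}(\omega \otimes 1) \in \HFm(Y),
\]
where $\omega$ generates the top exterior power of $H_1(X)/\Tors$. (If $b_1(X) = 0$, then $\omega = 1$.)
\end{definition}

\noindent
The sign of $\omega$ is irrelevant over $\ff$. So is the choice of ball and path, since we can slide the ball along the path into a collar of $Y$. Thus if $G : X \rightarrow X'$ is a diffeomorphism which restricts to a based diffeomorphism $f$ of $Y$, then (F1) gives
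\begin{equation}\label{eq:natural}
f_*\psi(X,\s) = \psi(X',G_*\s).
\end{equation}

Our first lemma removes the condition on $b_1$ from (F3). The argument is well-known; compare \cite{OSabs, DLVW}.

\begin{lemma}\label{lem:nontorsion}
If $b_2^+(X) = 0$, then $\psi(X,\s)$ is nontorsion and has degree $(c_1(\s)^2 + b_2(X))/4$.
\end{lemma}

\begin{proof}
We induct on $b_1(X)$, starting from (F3). Let $\gamma$ be an embedded loop which is primitive in $H_1(X)/\Tors$. Write $X = (S^1 \times B^3) \cup E$, where $S^1 \times B^3$ is a neighborhood of $\gamma$, and set $X' = (D^2 \times S^2) \cup E$. Then $b_1(X') = b_1(X) - 1$, and $X'$ has the same intersection form as $X$. Moreover, $\s|_E$ extends to a $\spinc$-structure $\s'$ on $X'$ with $c_1(\s')^2 = c_1(\s)^2$. Since $H^1(E) \rightarrow H^1(S^1 \times S^2)$ is onto, (F2) applies to both decompositions.

In the torsion $\spinc$-structure, $\HFm(S^1 \times S^2)$ is freely generated by $\theta^+$ and $\theta^- = \gamma \cdot \theta^+$. The 1-handle cobordism $(S^1 \times B^3) - B^4$ sends $1$ to $\theta^+$, and hence sends $\gamma \otimes 1$ to $\theta^-$. The 2-handle cobordism $(D^2 \times S^2) - B^4$ also sends $1$ to $\theta^-$: the image is nonzero because the handle can be canceled, and $\theta^-$ is the only nonzero class in its degree. Writing $\omega = \gamma \wedge \omega'$, we obtain
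\[
\psi(X,\s) = \Phi_{E,\s|_E}(\omega' \otimes \theta^-) = \psi(X',\s'). \qedhere
\]
\end{proof}

Next we bound the effect of re-gluing a homology ball; compare \cite{MS, Ladu}.

\begin{lemma}\label{lem:twist}
Let $E$ be a connected cobordism from a homology sphere $M$ to a homology sphere $Y$, and let $C$ and $C'$ be homology balls whose boundaries are identified with $M$. Extend a $\spinc$-structure $\s$ on $E$ to $C \cup E$ and $C' \cup E$ in the unique way. Then
\[
U^{r(M)}\big(\psi(C \cup E,\s) + \psi(C' \cup E,\s)\big) = 0.
\]
\end{lemma}

\begin{proof}
By (F3), the classes $\psi(C)$ and $\psi(C')$ in $\HFm(M)$ are nontorsion and have degree zero. Their sum is therefore torsion, and is killed by $U^{r(M)}$. Now apply $\Phi_{E,\s}(\omega \otimes -)$ and use (F2).
\end{proof}

\subsection{Surgery on a torus knot}
Let $K_n = T_{2,4n+1}$ be the right-handed torus knot. Denote the trace of $(-1)$-surgery on $K_n$ by $N_n$, and let $\Sigma_n = \partial N_n$.

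\begin{lemma}\label{lem:torus}
Let $\tau$ be a diffeomorphism of $N_n$ which fixes a basepoint in $\Sigma_n$ and acts by $-1$ on $H_2(N_n)$. If $y \in \HFm(\Sigma_n)$ is nontorsion and has degree zero, then
\[
U^{n-1}(y + \tau_* y) \neq 0.
\]
\end{lemma}

\begin{proof}
Fix a generator $\xi$ of $H_2(N_n)$. For $s \in \Z$, let $\s_s$ be the $\spinc$-structure with $\langle c_1(\s_s),\xi \rangle = 2s+1$, and put $x_s = \psi(N_n,\s_s)$. This class has degree $-s(s+1)$.

The integer surgery formula states that $\HFm(\Sigma_n)$ is the homology of the cone of a map $\bigoplus_s A_s^- \rightarrow \bigoplus_s B_s^-$, whose components are $v_s : A_s^- \rightarrow B_s^-$ and $h_s : A_s^- \rightarrow B_{s-1}^-$. It also states that the generator of $H_*(B_s^-) \cong \ff[U]$ represents $x_s$. (See \cite[Theorem 1.1]{OSinteger}, and \cite[Theorems 1.1 and 14.3]{MO} for the minus version. The completion used in \cite{MO} does not affect any fixed degree.) Since $K_n$ is an L-space knot, each $H_*(A_s^-)$ is a copy of $\ff[U]$. On homology, $v_s$ and $h_s$ are multiplication by $U^{V_s}$ and $U^{V_s + s}$, respectively, where $V_0 = \sum_{j \geq 1} j a_j$ and $\sum_j a_j t^j$ is the Alexander polynomial \cite{OSlens}. In our case
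\[
V_0 = \sum_{j=1}^{2n} (-1)^j j = n.
\]
The total map is injective on homology, as one sees by considering the largest index in an element of its domain. Thus $\HFm(\Sigma_n)$ is generated by the $x_s$, subject only to the relations
\[
U^{V_s} x_s = U^{V_s + s} x_{s-1}.
\]

The degree-zero part of this module is spanned by $x_0$ and $x_{-1}$, and the relation for $s = 0$ shows that $x_0 + x_{-1}$ is torsion. Hence $y$ equals $x_0$ or $x_{-1}$. By \eqref{eq:natural}, $\tau_*$ exchanges these two classes, so $y + \tau_* y = x_0 + x_{-1}$. Finally, send $x_s$ to $U^{s(s+1)/2}$ for $s \geq 0$ and to zero for $s < 0$. This respects the relations modulo $U^n$, and so defines a module map $\HFm(\Sigma_n) \rightarrow \ff[U]/(U^n)$. It takes $x_0 + x_{-1}$ to $1$, which proves the claim.
\end{proof}

\section{Equivariant Cobordisms}\label{sec:4}

\subsection{The corks}
Fix $n \geq 1$, and set $p = 4n+1$ and $q = 4n+3$. Let $\alpha \cup \beta$ be the double twist link on the left in Figure~\ref{fig:link}; the circle $\delta$ should be ignored for now. The lower box contains $p$ half-twists about a horizontal axis, and the upper box contains $q$ half-twists about the vertical line $\ell$. In both boxes the strands form a right-handed double helix. The two bottom ends of the upper box are joined to the two top ends of the lower box, and the remaining ends are joined around the outside.

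Since $p$ and $q$ are odd, each component passes once through each box. Neither component crosses itself, so both are unknotted. Orient them from left to right in the lower box; they then run in opposite directions in the upper box. The $p$ lower crossings are positive and the $q$ upper crossings are negative, so
\[
\operatorname{lk}(\alpha,\beta) = (p-q)/2 = -1.
\]
The $180^\circ$ rotation $\tau$ about $\ell$ carries $\alpha$ to $-\beta$. We define $Y_n$ to be $(0,0)$-surgery on $\alpha \cup \beta$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=0.7pt]
% symmetric diagram
\draw[dashed,thin] (0,-1) -- (0,3.8) node[above] {$\ell$};
\fill[gray!45] (-0.6,1.33) rectangle (-0.24,1.47);
\fill[gray!45] (0.24,1.33) rectangle (0.6,1.47);
\draw (0,1.4) circle (0.25);
\node at (0.25,0.93) {$\delta$};
\draw[blue] (-0.6,2) -- (-0.6,1) .. controls (-0.6,0.6) and (-1.5,0.2) .. (-0.8,0.2);
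\draw[blue] (0.8,-0.2) .. controls (2.2,-0.2) and (1.9,3.5) .. (1,3.5)
  .. controls (0.6,3.5) and (0.6,3.1) .. (0.6,2.8);
\draw[red] (0.6,2) -- (0.6,1) .. controls (0.6,0.6) and (1.5,0.2) .. (0.8,0.2);
\draw[red] (-0.8,-0.2) .. controls (-2.2,-0.2) and (-1.9,3.5) .. (-1,3.5)
  .. controls (-0.6,3.5) and (-0.6,3.1) .. (-0.6,2.8);
\draw[fill=white] (-0.8,-0.4) rectangle (0.8,0.4);
\node at (0,0) {$p$};
\draw[fill=white] (-0.8,2) rectangle (0.8,2.8);
\node at (0,2.4) {$q$};
\node[blue] at (1.85,3.1) {$\alpha$};
\node[red] at (-1.85,3.1) {$\beta$};
% alpha straightened
\begin{scope}[xshift=4.1cm]
\draw[blue,->] (0,-1) -- (0,3.8) node[above] {$\alpha$};
\draw[red] (0.3,2.7) .. controls (0.3,3.4) and (1,3.4) .. (1,2.4)
  .. controls (1,1.2) and (0.3,1.5) .. (0.3,0.9);
\draw[red] (-0.3,0.1) .. controls (-0.3,-0.6) and (-1,-0.6) .. (-1,0.4)
  .. controls (-1,1.6) and (-0.3,1.3) .. (-0.3,1.9);
\draw[fill=white] (-0.5,1.9) rectangle (0.5,2.7);
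\node at (0,2.3) {$p$};
\draw[fill=white] (-0.5,0.1) rectangle (0.5,0.9);
\node at (0,0.5) {$q$};
\end{scope}
% view from above
\begin{scope}[xshift=8.2cm,yshift=1.4cm]
\fill[blue] (0,0) circle (0.05);
\draw[red] plot[domain=180:720,samples=150,variable=\t] ({\t}:{1.25+(\t-180)/1080});
\draw[red] plot[domain=0:900,samples=220,variable=\t] ({-\t}:{1.05-\t/1200});
\draw[red] (1.75,0) -- (1.49,0) (1.34,0) -- (1.05,0);
\draw[red] (-0.3,0) -- (-0.53,0) (-0.67,0) -- (-0.83,0) (-0.97,0) -- (-1.25,0);
\end{scope}
\end{tikzpicture}
\caption{Left: the link $\alpha \cup \beta$, with the unknot $\delta$ and two bands. Middle: the same link with $\alpha$ straightened; both boxes now twist vertically. Right: the view from above, drawn for $(p,q) = (3,5)$.}\label{fig:link}
\end{figure}

\begin{lemma}\label{lem:stein}
The manifold $Y_n$ bounds a contractible Stein manifold.
\end{lemma}

\begin{proof}
Regard $\alpha$ as a dotted circle and attach a $0$-framed 2-handle along $\beta$. The resulting manifold has boundary $Y_n$, and is contractible because the linking number is $-1$. By Eliashberg's criterion, in the form given by Gompf \cite[Section 2]{Gompf}, it is Stein provided that $\beta$ has a Legendrian front in the solid torus $S^3 - \alpha$ with $tb = 1$. Here $tb$ is the writhe minus half the number of cusps. Since stabilization lowers $tb$ by one, it suffices to find a front with $tb \geq 1$.

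Straighten $\alpha$ to the vertical axis, letting $\beta$ do all the twisting, as in the middle of Figure~\ref{fig:link}. Let $\theta$ be the angle about this axis. Then $\beta$ ascends a right-handed helix with $p/2$ turns and descends a lower right-handed helix with $q/2$ turns. The top ends of the helices are joined by an arc in the half-plane $\theta = 0$, and their bottom ends by an arc in the half-plane $\theta = \pi$. Both arcs pass outside the helices.

Place the helices on a cone which widens upwards, keep the arcs beneath the cone, and look down from above. We see an outer counterclockwise spiral, an inner clockwise spiral, and two radial segments, as on the right in Figure~\ref{fig:link}. One segment runs inwards under $(p-1)/2$ strands of the outer spiral. The other runs outwards under $(q-1)/2$ strands of the inner spiral. These are the only crossings, and all of them are positive.

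Tilt each segment slightly so that it travels in the same angular direction as the strands it crosses. Then $\theta$ has exactly two critical points on $\beta$, which we replace by cusps. A positive crossing of two strands traveling in the same direction already has the form required of a front. We therefore have a front with
\[
tb = \frac{p-1}{2} + \frac{q-1}{2} - 1 = 4n \geq 1. \qedhere
\]
\end{proof}

We now specify the involution of $Y_n$. Add a split, $(+1)$-framed unknot $\delta$ centered on $\ell$, lying between the two strands that join the boxes. Let $Z$ be obtained from $B^4$ by attaching 2-handles along $\alpha$, $\beta$, and $\delta$ with framings $0$, $0$, and $+1$. Then $\partial Z = Y_n$. The rotation $\tau$ extends to an involution of $Z$: it acts linearly on $B^4$, exchanges the first two handles, and acts on the third by $(z,w) \mapsto (\bar z,\bar w)$. We equip $Y_n$ with the restriction of this involution.

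\subsection{A cobordism and a cap}
The key observation is that the trace $N_n$ sits equivariantly inside $Z$.

\begin{lemma}\label{lem:cobordisms}
There is an involution $\tau$ of $N_n$, acting by $-1$ on $H_2(N_n)$ and having fixed points in $\Sigma_n$, for which the following exist:
\begin{enumerate}
\item a permuting cobordism $E_n$ from $(Y_n,\tau)$ to $(\Sigma_n,\tau)$; and,
\item a permuting cobordism $Q_n$ from $(\Sigma_n,\tau)$ to the empty set.
\end{enumerate}
\end{lemma}

\begin{proof}
Join $\delta$ to $\alpha$ and $\beta$ by the two flat bands in Figure~\ref{fig:link}, which are exchanged by $\tau$. The strands between the boxes run in opposite directions, so we may orient $\delta$ to make both band moves oriented. Their effect is to replace these two strands by a cup and a cap. The upper box can then be untwisted, and what remains is the braid closure of the lower box. Thus the band moves produce a $\tau$-invariant copy of $K_n$.

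Place this knot in the boundary of a smaller concentric ball $B' \subset B^4$. The band moves trace out an invariant planar surface in $B^4 - \operatorname{int} B'$ from $K_n$ to $\alpha \cup \beta \cup \delta$. Adding the cores of the three handles gives an invariant disk. The union of $B'$ with an invariant tubular neighborhood of this disk is the trace of a surgery on $K_n$.

Let $a$, $b$, and $d$ be the basis of $H_2(Z)$ corresponding to $\alpha$, $\beta$, and $\delta$. The only nonzero intersection numbers are $a \cdot b = -1$ and $d \cdot d = 1$, and
\[
\tau_* a = -b, \qquad \tau_* b = -a, \qquad \tau_* d = -d.
\]
The homology of the trace is generated by $\xi = a + b + d$. Since $\xi \cdot \xi = -1$, the trace is $N_n$. We have $\tau_*\xi = -\xi$, and the points of the rotation axis in $\partial B'$ away from $K_n$ are fixed points in $\Sigma_n$.

The orthogonal complement of $\xi$ has basis $e = a + d$ and $e' = -b - d$. These classes satisfy $e \cdot e = e' \cdot e' = 1$ and $e \cdot e' = 0$, and they are exchanged by $\tau_*$. By Mayer--Vietoris, they form a basis for $H_2(Z - \operatorname{int} N_n)$, and $H_1(Z - \operatorname{int} N_n) = 0$. Reversing the orientation of $Z - \operatorname{int} N_n$ gives the cobordism $E_n$.

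To construct $Q_n$, return to the diagram of $K_n$. One crossing of the lower box lies on $\ell$, and the other $4n$ are exchanged in pairs by $\tau$. Changing $n$ of these pairs from positive to negative leaves a single net half-twist, and so unknots $K_n$. Each change is effected by blowing down a $(-1)$-framed crossing circle having linking number zero with $K_n$. Choose these $2n$ circles to be exchanged in pairs by $\tau$, and attach the corresponding 2-handles to $\Sigma_n \times I$.

The circles form an unlink and are algebraically unlinked from $K_n$. Hence the intersection form is $-I_{2n}$, and the outgoing boundary is $(-1)$-surgery on the unknot, which is $S^3$. The involution extends by exchanging the handles in pairs. It permutes the associated basis once the circles are oriented compatibly. Finally, we close off the outgoing end with $B^4$, over which any diffeomorphism of $S^3$ extends \cite{Cerf}.
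\end{proof}

\section{Linear Independence}\label{sec:5}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose that $r(M_j) \leq n-1$ for every $j$, and let $g$ be the given diffeomorphism of $W$. Attach $E_n$ to one copy of $Y_n$ in $\partial W$, and attach $E_n \cup Q_n$ to each of the other $k-1$ copies. This gives a connected cobordism $P$ from $M_1 \sqcup \dots \sqcup M_l$ to $\Sigma_n$. The map $g$ extends to a diffeomorphism $G$ of $P$ which restricts to $\tau$ on $\Sigma_n$.

Since $H^2(W;\ff) = 0$, the manifold $W$ is spin and $H^2(W)$ is finite of odd order. Thus $W$ has exactly one $\spinc$-structure with $c_1 = 0$, which must be preserved by $g$. On each attached piece, take the invariant $\spinc$-structure described after Definition~\ref{def:permuting}. As all gluings are along homology spheres, these determine a $\spinc$-structure $\s$ on $P$ with $G_*\s = \s$.

Choose a homology ball $C_j$ with $\partial C_j = M_j$. For $0 \leq i \leq l$, form $X_i$ by gluing all of the $C_j$ to $P$, using $g|_{M_j}$ when $j \leq i$ and the identity when $j > i$. Then $\partial X_i = \Sigma_n$, and $\s$ extends uniquely over $X_i$. Set
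\[
y_i = \psi(X_i,\s) \in \HFm(\Sigma_n).
\]
The intersection form of $X_i$ is the sum of the forms of the permuting pieces, so it is negative definite and $c_1(\s)^2 = -b_2(X_i)$. By Lemma~\ref{lem:nontorsion}, $y_0$ is nontorsion and has degree zero.

The map $G$, together with the identity on each $C_j$, defines a diffeomorphism from $X_0$ to $X_l$ which preserves $\s$. Hence $\tau_* y_0 = y_l$ by \eqref{eq:natural}. On the other hand, $X_{i-1}$ and $X_i$ differ only in the gluing of $C_i$, so $U^{n-1}(y_{i-1} + y_i) = 0$ by Lemma~\ref{lem:twist}. Summing over $i$ gives
\[
U^{n-1}(y_0 + \tau_* y_0) = \sum_{i=1}^{l} U^{n-1}(y_{i-1} + y_i) = 0.
\]
This contradicts Lemma~\ref{lem:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $n_1 < n_2 < \cdots$ inductively so that $n_m$ exceeds both $r(Y_{n_i})$ and $r(-Y_{n_i})$ for all $i < m$. By Lemma~\ref{lem:stein}, each $Y_{n_i}$ bounds a contractible Stein manifold. In particular, $[(Y_{n_i},\tau)]$ lies in $\ker F$.

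Suppose that there is a nontrivial relation
\[
k_1[(Y_{n_1},\tau)] + \dots + k_m[(Y_{n_m},\tau)] = 0
\]
in $\G$, where we may assume $k_m > 0$. Then the corresponding disjoint union bounds a pair $(W,g)$ as in Section~\ref{sec:2}. Replace $W$ by a component whose boundary contains a copy of $Y_{n_m}$. This component is preserved by $g$ and has $H_2(W;\ff) = 0$. It is a cobordism from a disjoint union of manifolds $\pm Y_{n_i}$ with $i < m$ to one or more copies of $Y_{n_m}$. All of the incoming components bound contractible manifolds and satisfy $r < n_m$, contradicting Theorem~\ref{thm:bound}. The classes $[(Y_{n_i},\tau)]$ are therefore linearly independent.
\end{proof}

\end{document}
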